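\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\uhp{\mathbb{H}}
\def\F{\mathcal{F}}
\def\OO{\mathcal{O}}
\def\pedo{\mathcal{P}}
\def\Ra{\mathrm{Ra}}
\def\sing{\mathrm{Sing}}
\def\Im{\mathrm{Im}}
\def\E{\mathsf{E}}

\begin{document}

\begin{center}
{\LARGE\bf On the leaves of the Ramanujan foliation\\[4pt] and their algebraic points}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Movasati described the leaves of the foliation of $\C^3$ defined by Ramanujan's differential equations. He proved that a transcendental leaf has at most one algebraic point, and has none if a period of $\frac{xdx}{y}$ vanishes on it. His proof depends on W\"ustholz's analytic subgroup theorem. We give a proof which quotes no transcendence result and uses only the Weierstrass functions, the box principle and the maximum principle. We also give a short derivation of the description of the leaves, and correct one of its assertions.
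\end{abstract}

\section{Introduction}

An elliptic curve can be deformed in such a way that the periods of a given differential form do not change. The parameters then move along a solution of a polynomial differential equation. This solution is in general a transcendental curve, and one may ask how many algebraic points it contains. Movasati \cite{mo} answered the question for the form $\frac{xdx}{y}$ on the family
$$
E_t:\ y^2=4(x-t_1)^3-t_2(x-t_1)-t_3,\qquad t\in\C^3 .
$$
Here the differential equation is that of Ramanujan:
\begin{equation}
\label{ra}
\Ra:\qquad \dot t_1=t_1^2-\tfrac1{12}t_2,\qquad
\dot t_2=4t_1t_2-6t_3,\qquad
\dot t_3=6t_1t_3-\tfrac13t_2^2 .
\end{equation}
The purpose of this article is to give elementary proofs of his two theorems on this equation.

Write $\F(\Ra)$ for the foliation defined by (\ref{ra}) and $L_t$ for the leaf through $t$. The singular set is $\sing(\Ra)=\{(s,12s^2,8s^3)\mid s\in\C\}$. Put $\Delta=27t_3^2-t_2^3$ and $T=\{\Delta\neq0\}$. A \emph{period matrix} of $t\in T$ is a pair of column vectors $(a,b)$ with
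$$
a_j=\int_{\delta_j}\frac{dx}{y},\qquad b_j=\int_{\delta_j}\frac{xdx}{y},\qquad j=1,2,
$$
where $\delta_1,\delta_2$ is a basis of $H_1(E_t,\Z)$ oriented so that $\Im(a_1\bar a_2)>0$. It is unique up to left multiplication by $\Gamma=\mathrm{SL}(2,\Z)$. Hence
$$
B=\frac1{2\pi}\Im(b_1\bar b_2),\qquad W=\frac1{2\pi}(a_1\bar b_2-a_2\bar b_1)
$$
are functions on $T$. We set
$$
M_0=\{t\in T\mid B(t)=0\},\qquad N_w=\{t\in M_0\mid W(t)=w\},\quad |w|=1,
$$
$$
K=\Big\{t\in T\ \Big|\ \int_\delta\frac{xdx}{y}=0\ \text{ for some non-zero }\delta\in H_1(E_t,\Z)\Big\}.
$$
The upper half plane is denoted by $\uhp$ and the unit disc by $\D$. The first theorem is geometric.

\begin{theo}
\label{geo}
The foliation $\F(\Ra)$ has the following properties.
\begin{enumerate}
\item
Locally in $T$, its leaves are the fibres of $(b_1,b_2)$. The function $B$ is a real first integral, and each $N_w$ is invariant.
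\item
Let $t\in T$. If $B(t)<0$ or $t\in M_0\setminus K$, then $L_t$ is biholomorphic to $\D$. Otherwise it is biholomorphic to $\D\setminus\{0\}$.
\item
$K$ is an invariant dense subset of $M_0$. For $t\in K$, there is a biholomorphism $\D\setminus\{0\}\to L_t$ which extends to a holomorphic map $\D\to\C^3$ meeting $\sing(\Ra)$ transversely at $0$.
\item
A leaf $L_t\subset T$ accumulates inside $T$ exactly when $t\in M_0\setminus K$. More precisely, its closure in $T$ is then $N_{W(t)}$, and all other leaves in $T$ are closed submanifolds of $T$.
\item
The surface $\{\Delta=0\}$ is invariant, and its leaves are algebraic curves.
\end{enumerate}
\end{theo}

This is \cite[Theorem 1]{mo} with two corrections. Part 4 is printed there with $M_0$ in place of $M_0\setminus K$. In that form it is false: a leaf in $K$ is closed in $T$, and the limit point given by part 3 lies outside $T$. Also, a complex conjugation is misplaced in the printed definition of $W$; we use the function that occurs in the proof in \cite[\S5]{mo}.

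The second theorem, \cite[Theorem 2]{mo}, is arithmetic and lies deeper.

\begin{theo}
\label{ari}
\begin{enumerate}
\item
For every $t\in T$, the leaf $L_t$ contains at most one point of $\bar\Q^3$. In particular this holds for every transcendental leaf.
\item
$K$ contains no point of $\bar\Q^3$.
\end{enumerate}
\end{theo}

The proof in \cite{mo} starts from the formula for the dimension of the space of periods of an abelian variety over $\bar\Q$. This formula is a consequence of the analytic subgroup theorem \cite{wu}, and so rests on Baker's method and on multiplicity estimates on algebraic groups. It produces an isogeny, which a further argument turns into an isomorphism. I know of no other proof of part 1 in the literature. Part 2 is also derived in \cite{mo} from Nesterenko's theorem. It is in fact equivalent to Schneider's theorem \cite{sc37} that, for a lattice with algebraic invariants, the quotient of a quasi-period by the corresponding non-zero period is transcendental.

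Our proof rests on two observations. First, after lifting the foliation to the space of period matrices, both parts become one statement: a lifted leaf has at most one point above $\bar\Q^3$. Second, Legendre's relation shows that two distinct points $(a,b)$, $(a^*,b)$ of a lifted leaf give a \emph{basis} $(a_1,a_1^*)$, $(a_2,a_2^*)$ of $\C^2$. This basis consists of common periods of three algebraically independent functions. A polynomial in these functions which vanishes to high order at one point therefore does so on a whole grid, and the maximum principle in one variable gives a contradiction. We need no algebraic groups, zero estimates or isogenies, and no case distinction for complex multiplication.

The method of this last step is classical. Auxiliary functions of several variables were introduced for abelian integrals by Schneider \cite{sc41}. They led to the Schneider--Lang criterion for Cartesian products (see \cite[Ch.~IV]{la66}, \cite[Ch.~4]{wa00} and the survey \cite{wa26}), from which our Proposition \ref{key} could also be deduced. Bertrand and Masser \cite{bm} showed that this criterion can replace Baker's method in certain questions on elliptic integrals. Closest to our use of the method is Bost's treatment of the period conjecture in codimension one for abelian varieties \cite[\S\S4--5]{bo}. Our contribution is the reduction just described, to a case simple enough to be proved in full in about a page. The uniformization in \S\ref{unif} is due to Movasati \cite[Proposition 4]{mo}; see \cite{fo} for higher dimensions. The link between (\ref{ra}) and the Gauss--Manin connection goes back to Katz \cite[Appendix 1]{ka}.

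In \S\ref{per} we differentiate the periods along $\Ra$, and in \S\ref{unif} we parametrize the leaves. Theorem \ref{geo} is proved in \S\ref{pf1}. The transcendence argument occupies \S\ref{trans}. In \S\ref{pf2} we deduce Theorem \ref{ari}, without using \S\ref{pf1}.

\section{Period matrices and their derivative}
\label{per}

Let $\Lambda=\Z a_1+\Z a_2$ be a lattice with $\tau=a_1/a_2\in\uhp$. Let $\sigma$, $\zeta=\sigma'/\sigma$ and $\wp=-\zeta'$ be its Weierstrass functions and $g_2,g_3$ its invariants. We use the following textbook facts (see \cite[Ch.~1--4, 18]{la87}).

\begin{itemize}
\item[(W1)]
The map $\Lambda\mapsto(g_2,g_3)$ is a bijection from lattices to pairs with $g_2^3\ne27g_3^2$. The map $(\wp,\wp')$ identifies $\C/\Lambda$ with the projective cubic $y^2=4X^3-g_2X-g_3$, and $\wp'(a_1/2)=0$.
\item[(W2)]
We have $\zeta(z+a_j)=\zeta(z)+\eta_j$, and Legendre's relation $a_1\eta_2-a_2\eta_1=2\pi i$ holds. The numbers $\eta_1,\eta_2,g_2,g_3$ depend holomorphically on $a$.
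\item[(W3)]
The function $\sigma$ is entire and vanishes only on $\Lambda$. By its quasi-periodicity it is $O(e^{C|z|^2})$ for some $C$. By Cauchy's inequality, a bound of the same form holds for the entire functions $\sigma\zeta=\sigma'$ and $\sigma^2\wp=(\sigma')^2-\sigma\sigma''$.
\item[(W4)]
With $s=\pi^2/(3a_2^2)$ we have $(\eta_2/a_2,g_2,g_3)=(s\E_2,12s^2\E_4,8s^3\E_6)$. Here the Eisenstein series $\E_2=1-24q-\cdots$, $\E_4=1+240q+\cdots$ and $\E_6=1-504q-\cdots$ are holomorphic functions on $\D$, evaluated at $q=e^{2\pi i\tau}$.
\end{itemize}

For $t\in T$ take the lattice with invariants $t_2,t_3$ and put $x=t_1+\wp(z)$, $y=\wp'(z)$. Then $\frac{dx}{y}=dz$ and $\frac{xdx}{y}=d(t_1z-\zeta)$. So the period matrices of $t$ are the pairs $(a,b)$ in which $a$ is an oriented basis of this lattice and
\begin{equation}
\label{b}
b=t_1a-\eta .
\end{equation}
By Legendre's relation they lie in the three-dimensional manifold
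$$
\pedo=\{(a,b)\in\C^2\times\C^2\mid \Im(a_1\bar a_2)>0,\ \det(a,b)=-2\pi i\}.
$$

\begin{prop}
\label{cover}
There is a holomorphic covering $\Phi:\pedo\to T$ with group $\Gamma$ whose fibre over $t$ is the set of period matrices of $t$. The lift of $\Ra$ to $\pedo$ is
$$
\dot a=-b,\qquad \dot b=0 .
$$
\end{prop}

\begin{proof}
Given $(a,b)\in\pedo$, form the lattice $\Z a_1+\Z a_2$. Legendre's relation gives $\det(a,b+\eta)=0$, so (\ref{b}) holds for exactly one $t_1$. Put $\Phi(a,b)=(t_1,g_2,g_3)$. This map is holomorphic and has the stated fibres, each of which is one free $\Gamma$-orbit. Integration over a continuous family of bases $\delta_1,\delta_2$ gives holomorphic local sections. Hence $\Phi$ is a covering.

Put $X=x-t_1$, so that $y^2=P:=4X^3-t_2X-t_3$, and let $\beta=2X^2-2t_1X-\frac13t_2$. A prime denotes $\partial/\partial X$, and a dot the derivative along $\Ra$ with $X$ fixed. Expanding both sides, one checks that
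$$
\dot P=6(t_1-X)P+\beta P',\qquad \dot t_1-\beta-x^2=-\tfrac14P'.
$$
Therefore
$$
\Big(\frac1y\Big)^{\textstyle\cdot}=\frac{3(X-t_1)}{y}+\beta\Big(\frac1y\Big)'=\Big(\frac\beta y\Big)'-\frac xy,
$$
$$
\Big(\frac xy\Big)^{\textstyle\cdot}=\Big(\frac{x\beta}y\Big)'+\frac{\dot t_1-\beta-x^2}{y}=\Big(\frac{x\beta}y-\frac y2\Big)'.
$$
Locally in $t$, the cycle $\delta_j$ can be taken above a fixed loop in the $X$-plane which avoids the roots of $P$. Integrating over it gives $\dot a_j=-b_j$ and $\dot b_j=0$.
\end{proof}

\section{Uniformization of the leaves}
\label{unif}

From (\ref{ra}) we get $\dot\Delta=12t_1\Delta$, so both $T$ and $\{\Delta=0\}$ are invariant. For $b\in\C^2\setminus\{0\}$, let $\tilde L_b\subset\pedo$ be the set of matrices with second column $b$, and let $\Gamma_b\subset\Gamma$ be the stabilizer of $b$.

\begin{prop}
\label{leaves}
The coordinates $(\tau,b)$ identify $\pedo$ with the open set $\{b_1\ne\tau b_2\}$ of $\uhp\times\C^2$. In particular $\tilde L_b\cong\uhp\setminus\{b_1/b_2\}$. If $(a,b)$ is a period matrix of $t$, then
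$$
L_t=\Phi(\tilde L_b)\cong\Gamma_b\backslash\tilde L_b .
$$
For $t\notin K$ the group $\Gamma_b$ is trivial. For $t\in K$ the period matrix can be chosen with $b_2=0$, and then $\Gamma_b$ is generated by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, which acts by $\tau\mapsto\tau+1$.
\end{prop}

\begin{proof}
The equation $\det(a,b)=-2\pi i$ reads $a_2(b_1-\tau b_2)=2\pi i$, which gives the first assertion. The curves $\tilde L_b$ are thus connected. By Proposition \ref{cover} the lifted vector field is tangent to them and nowhere zero, so they are its leaves. Since $\Phi$ is a covering and $\gamma\tilde L_b=\tilde L_{\gamma b}$, the description of $L_t$ follows.

If $\gamma\neq I$ fixes $b$, a non-zero row of $\gamma-I$ is an integer relation between $b_1$ and $b_2$, so $t\in K$. If $t\in K$, the integral of $\frac{xdx}{y}$ vanishes on some primitive cycle, which we take as $\delta_2$. Then $b_2=0\ne b_1$, and $\gamma b=b$ means that the first column of $\gamma$ is that of $I$.
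\end{proof}

\section{Proof of Theorem \ref{geo}}
\label{pf1}

We work in the coordinates $(\tau,b)$. The set $\Phi^{-1}(M_0)$ is given by the condition $b=\lambda r$ with $\lambda\in\C\setminus\{0\}$ and $r\in\R^2$. The set $\Phi^{-1}(K)$ is given by the same condition with $r\in\Q^2$.

\medskip
{\it Proof of 1.}
The first assertion is contained in Proposition \ref{leaves}, and $B$ depends only on $b$. On $M_0$ we have $\bar b=(\bar\lambda/\lambda)b$, so
\begin{equation}
\label{W}
W=\frac1{2\pi}\det(a,\bar b)=-i\,\bar\lambda/\lambda .
\end{equation}
This too depends only on $b$.

\medskip
{\it Proof of 2.}
If $t\notin K$, then $L_t\cong\uhp\setminus\{b_1/b_2\}$, and $b_1/b_2$ lies in $\uhp$ exactly when $B(t)>0$. If $t\in K$, then $L_t\cong\uhp/\Z$, which $q=e^{2\pi i\tau}$ identifies with $\D\setminus\{0\}$.

\medskip
{\it Proof of 3.}
Invariance and density follow from the above descriptions of $\Phi^{-1}(K)$ and $\Phi^{-1}(M_0)$. Let $t\in K$ and $b_2=0$. Along $\tilde L_b$ the number $a_2=2\pi i/b_1$ is constant, and $t_1=\eta_2/a_2$ by (\ref{b}). By (W4), the biholomorphism $\D\setminus\{0\}\to L_t$ just found is
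$$
q\mapsto(s\E_2,\,12s^2\E_4,\,8s^3\E_6)
$$
with a constant $s\ne0$. It extends to $q=0$ with value $(s,12s^2,8s^3)\in\sing(\Ra)$. Its derivative there is $(-24s,2880s^2,-4032s^3)$, which is not a multiple of the tangent vector $(1,24s,24s^2)$ of $\sing(\Ra)$.

\medskip
{\it Proof of 4.}
The set $\Phi^{-1}(L_t)$ consists of the matrices whose second column lies in $\Gamma b$. If $t\notin M_0$ or $t\in K$, then $\Z b_1+\Z b_2$ is a discrete subgroup of $\C$. So $\Gamma b$ is closed and discrete in $\C^2$, and $L_t$ is a closed submanifold of $T$.

In the remaining case $b=\lambda r$ with $r_1/r_2$ irrational. Euclid's algorithm gives vectors in $\Gamma r$ whose entries are non-zero and arbitrarily small. Adding multiples of the second entry to the first, we see that the closure of $\Gamma r$ contains $\R\times\{0\}$. Being $\Gamma$-invariant, the closure contains every rational line through $0$, so it is $\R^2$. The closure of $\Phi^{-1}(L_t)$ in $\pedo$ therefore consists of the matrices with second column in $\lambda\R^2$. By (\ref{W}) this set is $\Phi^{-1}(N_{W(t)})$.

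\medskip
{\it Proof of 5.}
Invariance was noted in \S\ref{unif}. The map $(u,s)\mapsto(u+s,12s^2,8s^3)$ is a bijection from $\C^2$ to $\{\Delta=0\}$. It carries the vector field $\dot u=u^2$, $\dot s=2us$ to $\Ra$, and the line $u=0$ to $\sing(\Ra)$. So the leaves are the images of the curves $s=cu^2$, $u\ne0$, with $c\in\C$. \qed

\section{Two integrals with the same periods}
\label{trans}

In this section a star marks the objects attached to a second lattice.

\begin{prop}
\label{key}
Let $\Lambda=\Z a_1+\Z a_2$ and $\Lambda^*=\Z a_1^*+\Z a_2^*$ be lattices with algebraic invariants. Let
$$
\xi(z)=\mu z-\nu\zeta(z),\qquad \xi^*(z)=\mu^*z-\nu^*\zeta^*(z),\qquad \mu,\nu,\mu^*,\nu^*\in\bar\Q .
$$
Suppose that for some $(b_1,b_2)\ne(0,0)$ we have
$$
\xi(z+a_j)-\xi(z)=\xi^*(z+a_j^*)-\xi^*(z)=b_j,\qquad j=1,2 .
$$
Then the vectors $a$ and $a^*$ are proportional.
\end{prop}

\begin{proof}
Suppose they are not. Then $v_1=(a_1,a_1^*)$ and $v_2=(a_2,a_2^*)$ form a basis of $\C^2$.

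The number $e_1=\wp(a_1/2)$ is algebraic by (W1). Replacing $\Lambda$ by $\ell^{-1}\Lambda$ and $\xi(z)$ by $\ell^2\xi(\ell z)$ multiplies $g_2,e_1,\mu,\nu$ by $\ell^4,\ell^2,\ell^3,\ell$. We do this for both lattices with the same suitable positive integer $\ell$. We may then assume that $g_2/2,e_1,\mu,\nu$ and their starred counterparts lie in the ring of integers $\OO$ of a number field of degree $d$. Below, $C$ denotes constants which depend only on these data and may change from line to line.

\medskip
{\it Step 1: three periodic functions.}
Let $(z,z^*)$ be coordinates on $\C^2$, and put $o=v_1/2$. Consider
$$
f_1=\wp(z),\qquad f_2=\wp^*(z^*),\qquad f_3=\xi(z)-\xi^*(z^*)+\text{constant},
$$
with the constant chosen so that $f_3(o)=0$. These functions are holomorphic at $o$. By hypothesis, all three have the periods $v_1$ and $v_2$.

They are algebraically independent over $\C$. Indeed, choose $j$ with $b_j\neq0$. Translation by $(a_j,0)$ fixes $f_1,f_2$ and adds $b_j$ to $f_3$. So a polynomial relation $Q(f_1,f_2,f_3)=0$ implies $Q(f_1,f_2,f_3+\ell b_j)=0$ for all $\ell\in\Z$. Hence $Q(f_1,f_2,Y)=0$ identically in $Y$. As $(f_1,f_2)$ takes every value in $\C^2$, we get $Q=0$.

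Adjoin $f_4=\wp'(z)$ and $f_5=(\wp^*)'(z^*)$. All five functions have values in $\OO$ at $o$. We have $\wp''=6\wp^2-g_2/2$ and $\xi'=\mu+\nu\wp$. So each first partial derivative of each $f_j$ is a sum of at most two monomials of degree $\le2$ in $f_1,\dots,f_5$, with coefficients in $\OO$.

Now differentiate a monomial of degree $\le m$ at most $m$ times, where $m\geq1$. The degree stays $\le2m$, so each differentiation multiplies the number of terms by at most $4m$. The value at $o$ is therefore a sum of at most $(4m)^m$ products, each of at most $3m$ elements of a fixed finite subset of $\OO$. Thus it lies in $\OO$, and all its conjugates have modulus at most $(Cm)^m$.

\medskip
{\it Step 2: the box principle.}
Let $n$ be a large integer and consider the functions
\begin{equation}
\label{F}
F=\sum_{0\le j_1,j_2,j_3<n^3}c_{j_1j_2j_3}\,f_1^{j_1}f_2^{j_2}f_3^{j_3},
\qquad c_{j_1j_2j_3}\in\Z,\quad |c_{j_1j_2j_3}|<2^{n^4}.
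\end{equation}
Let $m\ge n^4$. By Step 1, every derivative of $F$ of order $\le m$ at $o$ is an element of $\OO$ whose conjugates have modulus at most
\begin{equation}
\label{size}
n^9\,2^{n^4}(Cm)^m\le m^{2m}.
\end{equation}
Using a $\Z$-basis of $\OO$, we see that there are at most $(Cm^{2m})^d$ such elements.

There are at most $n^8$ derivatives of order $<n^4$. Taking $m=n^4$, we find that the list of their values at $o$ has at most $\exp(Cn^{12}\log n)$ possibilities. But there are $2^{n^{13}}$ ways to choose non-negative coefficients in (\ref{F}). For large $n$, two of these choices give the same list.

Their difference $F$ is again of the form (\ref{F}), and it is not identically zero, by Step 1. From now on let $m\ge n^4$ be its exact order of vanishing at $o$. Let $\alpha\neq0$ be the value at $o$ of a partial derivative of $F$ of order $m$ in $z,z^*$. The norm of $\alpha$ is a non-zero integer, so (\ref{size}) gives
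\begin{equation}
\label{low}
|\alpha|\ge m^{-2dm}.
\end{equation}

\medskip
{\it Step 3: the maximum principle.}
Let $\theta$ be the constant multiple of $\sigma(z)^2\sigma^*(z^*)^2$ with $\theta(o)=1$, and put
$$
G(u_1,u_2)=(\theta^{3n^3}F)(o+u_1v_1+u_2v_2),\qquad R=\lfloor m^{1/8}\rfloor .
$$
After multiplication by $\theta^{3n^3}$, each monomial in (\ref{F}) becomes a product of $3n^3$ factors taken from $\theta,\theta f_1,\theta f_2,\theta f_3$. By (W3) these four functions are entire, and they are bounded by $C^{R^2}$ for $|u_1|,|u_2|\le3R$. Since $n^3R^2\le m^{3/4}m^{1/4}=m$, the function $G$ is entire and
$$
|G(u_1,u_2)|\le C^m\qquad\text{for }|u_1|,|u_2|\le3R .
$$
Because $F$ has the periods $v_1,v_2$, the function $G$ vanishes to order at least $m$ at every point of $\Z^2$.

Let $c$ be the coefficient of $u_1^{m_1}u_2^{m_2}$ in the Taylor series of $G$ at $0$, where $m_1+m_2=m$. We claim that
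\begin{equation}
\label{coef}
|c|\le C^m\,2^{-Rm/2}.
\end{equation}
By symmetry we may assume $m_1\ge m/2$. Let $g(u)$ be the coefficient of $u_2^{m_2}$ in $G(u,u_2)$. It is entire and vanishes to order at least $m-m_2=m_1$ at every integer. By Cauchy's inequality on $|u_2|=1$, we have $|g(u)|\le C^m$ for $|u|\le3R$. The function
$$
g(u)\,u^{-m_1}\prod_{\ell=1}^{R}\Big(1-\frac u\ell\Big)^{-m_1}
$$
is therefore entire, and its value at $0$ is $c$. On the circle $|u|=3R$ we have $|u|\geq1$ and $|1-u/\ell|\ge2$. So the maximum principle gives (\ref{coef}).

Since $\theta(o)=1$ and $F$ vanishes to order $m$ at $o$, the functions $F$ and $\theta^{3n^3}F$ have the same derivatives of order $m$ there. Since $v_1,v_2$ is a basis, $\partial/\partial z$ and $\partial/\partial z^*$ are fixed linear combinations of $\partial/\partial u_1$ and $\partial/\partial u_2$. Hence (\ref{coef}) yields
$$
|\alpha|\le m!\,C^m\,2^{-Rm/2}.
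$$
Comparing this with (\ref{low}) and taking $m$-th roots, we obtain
$$
2^{\lfloor m^{1/8}\rfloor/2}\le C\,m^{2d+1}.
$$
Here $C$ is independent of $n$, and $m\ge n^4$. For large $n$ this is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{ari}}
\label{pf2}

We first show that \emph{each $\tilde L_b$ contains at most one point of $\Phi^{-1}(\bar\Q^3)$}. Let $(a,b)$ and $(a^*,b)$ lie above algebraic points $t$ and $t^*$. By (\ref{b}), Proposition \ref{key} applies to $\xi=t_1z-\zeta$ and $\xi^*=t_1^*z-\zeta^*$. So $a^*=\lambda a$ for some $\lambda\in\C$. As $\det(a^*,b)=\det(a,b)=-2\pi i$, we have $\lambda=1$.

\medskip
{\it Proof of 1.}
Every leaf in $T$ is the image of a single $\tilde L_b$, so it has at most one algebraic point. Every transcendental leaf lies in $T$, by part 5 of Theorem \ref{geo}; this rephrasing is the only use of that theorem.

\medskip
{\it Proof of 2.}
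By Proposition \ref{leaves}, a point $t\in K$ is the image of two distinct points $(\tau,b)$ and $(\tau+1,b)$ of the same $\tilde L_b$. So $t$ is not algebraic. \qed

\begin{rem}\rm
The same argument applies to the other elliptic modular foliations of \cite[\S6]{mo}. Let $\omega=p_1\frac{dx}{y}+p_2\frac{xdx}{y}$ with $p_1,p_2\in\bar\Q[t,\Delta^{-1}]$. Its period vector $c=p_1a+p_2b$ is by definition constant along the leaves of $\F_\omega$. Let $t\in T$ be an algebraic point at which $(p_1,p_2)\neq(0,0)$. Then $c\ne0$, and Proposition \ref{key} applies to the primitive $\xi=(p_1+p_2t_1)z-p_2\zeta$ of $\omega$.

If $c_2=0$ in some basis, then the non-proportional bases $(a_1,a_2)$ and $(a_1+a_2,a_2)$ contradict the proposition. So $\int_\delta\omega\ne0$ for every non-zero $\delta\in H_1(E_t,\Z)$.

If $t^*\in T$ is an algebraic point on the same leaf, choose bases with $c^*=c$. Then $a^*=\lambda a$, and $\det(a,c)=-2\pi i\,p_2$ gives $p_2(t^*)=\lambda p_2(t)$. The map $(t_1p_2^2+p_1p_2,\,t_2p_2^4,\,t_3p_2^6)$ equals $\Phi(a/p_2,c)$ where $p_2\neq0$ and vanishes where $p_2=0$. It therefore takes the same value at $t$ and $t^*$. These are the non-vanishing statement and the inclusion of \cite[Theorem 4]{mo}.
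\end{rem}

\begin{thebibliography}{99}

\bibitem{bm}
D. Bertrand and D. Masser, Linear forms in elliptic integrals, {\it Invent. Math.} 58 (1980), 283--288.

\bibitem{bo}
J.-B. Bost, Algebraization, transcendence, and $D$-group schemes, {\it Notre Dame J. Form. Log.} 54 (2013), 377--434; arXiv:1301.4102.

\bibitem{fo}
T. J. Fonseca, Higher Ramanujan equations and periods of abelian varieties, arXiv:1807.11044.

\bibitem{ka}
N. M. Katz, $p$-adic properties of modular schemes and modular forms, in {\it Modular functions of one variable III}, Lecture Notes in Math. 350, Springer, 1973, 69--190.

\bibitem{la66}
S. Lang, {\it Introduction to transcendental numbers}, Addison-Wesley, 1966.

\bibitem{la87}
S. Lang, {\it Elliptic functions}, second edition, Graduate Texts in Math. 112, Springer, 1987.

\bibitem{mo}
H. Movasati, On elliptic modular foliations, {\it Indag. Math. (N.S.)} 19 (2008), 263--286; arXiv:0806.3926. Numbering and corrections refer to the arXiv text.

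\bibitem{sc37}
Th. Schneider, Arithmetische Untersuchungen elliptischer Integrale, {\it Math. Ann.} 113 (1937), 1--13.

\bibitem{sc41}
Th. Schneider, Zur Theorie der Abelschen Funktionen und Integrale, {\it J. Reine Angew. Math.} 183 (1941), 110--128.

\bibitem{wa00}
M. Waldschmidt, {\it Diophantine approximation on linear algebraic groups}, Grundlehren Math. Wiss. 326, Springer, 2000.

\bibitem{wa26}
M. Waldschmidt, An introduction to the strategy of transcendence proofs, arXiv:2610.39810.

\bibitem{wu}
G. W\"ustholz, Algebraische Punkte auf analytischen Untergruppen algebraischer Gruppen, {\it Ann. of Math.} 129 (1989), 501--517.

\end{thebibliography}

\end{document}
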